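# Exact infinite-time decoherence factor of a qubit coupled to a periodically driven Ising chain and its relation to the excess energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a central spin model (CSM) in which a qubit is coupled globally, with strength $\delta$, to an Ising chain whose transverse field $1+\cos\omega t$ oscillates across the critical point. We prove that the logarithm of the decoherence factor per site, called the dynamical fidelity susceptibility per site (DFSS), converges after infinitely many periods at every frequency. We express the limit exactly, with no expansion in $\delta$, through the angles between the initial state and the Floquet states of the two evolution channels. The formula bounds the DFSS from both sides by the excess energies (EEs) of the channels. At weak coupling the DFSS generically tends to a nonzero value, with leading correction $+\delta\ln(1/\delta)/[\pi^2|J_0(2/\omega)|]$. A stronger coupling therefore initially leaves more coherence at infinite time. At the Floquet resonances the EE has a corner, whereas the DFSS has a logarithmically enhanced cusp.

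## I. Introduction

A qubit coupled to a quantum critical spin chain is a standard setting for the study of decoherence [1]. Its decoherence factor (DF) is the squared overlap of two states of the chain that evolve with different fields. The DF has been studied for linear ramps through the quantum critical point (QCP) [2] and for noisy ramps [3]. Under periodic driving, extensive observables of the chain, such as the EE, reach a periodic steady state [4]. The logarithm of an overlap is harder to treat, because its oscillating terms survive the averaging and its argument can vanish.

Exact infinite-time results exist when only one of the two states evolves, so that each momentum mode carries a single phase. They cover sudden quenches [5–7] and the dynamical fidelity of the periodically driven chain. The latter was derived by Sharma *et al.* [8] for $\omega>4$ and found to fit their numerical data at lower frequencies too.

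The periodically driven CSM was introduced by Nag [9]. Here both states evolve and each mode carries two phases. Reference [9] approximates the infinite-time DFSS at small $\delta$ by a truncated series and reports that this approximation fails at high frequency. It also relates the DFSS qualitatively to the two EEs, and finds a saturation value proportional to $\delta^2$ at a finite number of periods.

We solve this two-phase problem exactly. The main observation is that the phase average of each mode is the free energy of a dimer model on the square lattice. That free energy is known [10], and so is the corresponding Mahler measure [11]. To our knowledge, the following results are new:

- the reduction to the dimer free energy and the resulting formula for the DFSS;
- the proof that the infinite-time limit exists and equals the phase average, including a proof that the two quasi-energy bands are independent;
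- the inequalities between the DFSS and the EEs;
- the logarithmic laws for the DFSS at weak coupling and at resonance.

The convergence proof also establishes the formula of Ref. [8] at all frequencies.

Section II defines the model and states the exact formula. Section III draws its consequences, and Sec. IV concludes. The proofs are in Appendices A–C.

## II. Model and Floquet Technique

The chain has $N$ spins and periodic boundary conditions. The Hamiltonians of the environment and of its coupling to the qubit are

$$
H_E=-\frac12\sum_j\left[\sigma_j^x\sigma_{j+1}^x+(1+h_0\cos\omega t)\,\sigma_j^z\right],\qquad
H_{SE}=-\frac\delta2\,\sigma_S^z\sum_j\sigma_j^z ,\tag{1}
$$

with $h_0,\omega,\delta>0$ and period $T=2\pi/\omega$. The chain starts in the ground state of $H_E(t=0)$. The two qubit states define two channels, with fields $h(t)=g+h_0\cos\omega t$ and $g=g_\pm=1\pm\delta$. After the Jordan–Wigner transformation, each mode $k\in[0,\pi]$ evolves with

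$$
\mathcal H_k(t)=[h(t)-\cos k]\,\sigma^z+\sin k\,\sigma^x .\tag{2}
$$

This is the mode Hamiltonian of Refs. [8,9], up to a constant rotation. We write $E_k(g)=\sqrt{1+g^2-2g\cos k}$ and $E_k=E_k(1+h_0)$. The initial state $|\Phi_k\rangle$ has Bloch vector $\mathbf s=-(\sin k,\,0,\,1+h_0-\cos k)/E_k$.

The matrix (2) is real, symmetric and even in $t$, so the Floquet operator is a symmetric $SU(2)$ matrix:

$$
\mathcal F_k(g)=\tau-i(X\sigma^x+Z\sigma^z)=e^{-i\theta\,\mathbf n\cdot\boldsymbol\sigma}.\tag{3}
$$

The quasi-energies are $\pm\theta/T$. The Floquet axis $\mathbf n$ lies in the $xz$ plane, as does $\mathbf s$. A quasi-degeneracy can occur only at integer bias:

$$
\mathcal F_k(g)=\pm1\quad\Longrightarrow\quad 2(g-\cos k)\in\omega\mathbb Z .\tag{4}
$$

This follows from the argument of Glutsyuk *et al.* [12], which we recall in Appendix C. The analytic vector $(X,Z)$ therefore has only isolated zeros in $k$. Dividing them out, we choose $\mathbf n$ and $\theta$ real analytic in $k$.

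Let $\mathbf n_\pm$ and $\theta_\pm$ refer to the two channels, and put

$$
x_1=\mathbf s\cdot\mathbf n_+,\qquad x_2=\mathbf s\cdot\mathbf n_-,\qquad x_3=\mathbf n_+\cdot\mathbf n_-,\qquad c_i=|x_i| .\tag{5}
$$

Since the three vectors are coplanar,

$$
x_1^2+x_2^2+x_3^2=1+2x_1x_2x_3 .\tag{6}
$$

In the steady state, the Bloch vector of each channel may be replaced by its projection on the Floquet axis [4]. The stroboscopic EEs per site are then

$$
W_+=\int_0^\pi\frac{dk}{2\pi}\,E_k(1-x_1^2),\qquad W_-=\int_0^\pi\frac{dk}{2\pi}\,E_k(1-x_2^2).\tag{7}
$$

We measure energy with $H_E(0)$. Including the coupling term, as in Ref. [9], changes each EE by at most $\delta$.

The DF after $n$ periods is $D(n)=\prod_{k>0}|d_k(n\theta_+,n\theta_-)|^2$, where

$$
d_k(u,v)=\langle\Phi_k|e^{iu\,\mathbf n_+\cdot\boldsymbol\sigma}e^{-iv\,\mathbf n_-\cdot\boldsymbol\sigma}|\Phi_k\rangle=\sum_{a,b=\pm}C_{ab}\,e^{i(au-bv)} .\tag{8}
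$$

Here $C_{ab}=\frac14\langle\Phi_k|(1+a\,\mathbf n_+\cdot\boldsymbol\sigma)(1+b\,\mathbf n_-\cdot\boldsymbol\sigma)|\Phi_k\rangle$. As in Refs. [8,9], we pass to the infinite chain first, so that the DFSS $N^{-1}\ln D(n)$ is given by

$$
\chi_F(n)=\int_0^\pi\frac{dk}{2\pi}\,\ln|d_k(n\theta_+,n\theta_-)|^2 .\tag{9}
$$

To state the range of validity, define

$$
I_\pm(g)=\int_0^T\sqrt{\max\{\pm(g+h_0\cos\omega t),\,0\}}\;dt .\tag{10}
$$

**Main result.** *Suppose that $h_0\ne|1\pm\delta|$, and that either $h_0+\delta>1$ or $I_+(g_-)/I_+(g_+)$ is irrational. Then, for every $\omega>0$,*

$$
\chi_F(\infty)\equiv\lim_{n\to\infty}\chi_F(n)=\int_0^\pi\frac{dk}{2\pi}\,\ell_k ,\tag{11}
$$

*where*

$$
\ell=\sum_{i=1}^3\ln\frac{1+c_i}{2}+
\begin{cases}
0,& x_1x_2x_3\ge0,\\[2mm]
\displaystyle\frac2\pi\left[\sum_{i=1}^3\eta_i\ln\frac{1-c_i}{1+c_i}+\sum_{j=0}^3\Lambda(\phi_j)\right],& x_1x_2x_3<0 .
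\end{cases}\tag{12}
$$

*Here $\Lambda(\phi)=-\int_0^\phi\ln|2\sin t|\,dt$ is the Lobachevsky function, and*

$$
\eta_i=\arctan\frac{\sqrt{c_1c_2c_3}}{c_i},\qquad
\phi_0=\eta_1+\eta_2+\eta_3-\frac\pi2,\qquad
\phi_i=2\eta_i-\phi_0 .\tag{13}
$$

For the amplitude $h_0=1$ used in Ref. [9], the hypothesis holds for every $\delta\neq2$. For any other amplitude it excludes at most countably many $\delta$, because the ratio of the two integrals is strictly decreasing when $h_0+\delta\le1$. The limit (11) requires no time average.

The two cases of Eq. (12) have a geometric meaning. Three lines parallel to $\mathbf s$, $\mathbf n_+$ and $\mathbf n_-$ form a triangle, and the second case occurs exactly when this triangle is acute. The first and second cases correspond to the frozen and liquid phases of the dimer model.

Appendix A proves Eq. (11), with $\ell_k$ defined as the average of $\ln|d_k(u,v)|^2$ over $u$ and $v$. Appendix B evaluates this average. It also gives a representation that covers both cases:

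$$
\ell=\left\langle\ln\frac{1-x_1^2+2x_1\mu+2|\mu|}{4}\right\rangle,\qquad
\mu=x_1\cos^2v+x_2x_3\sin^2v ,\tag{14}
$$

where $\langle\cdots\rangle$ is the uniform average over $v$.

## III. Results

From now on we take $h_0=1$ and $0<\delta<1$, so that the main result always applies.

We begin with the relation between the DFSS and the EEs. Let $S=2-x_1^2-x_2^2$. Appendix B shows that every mode satisfies

$$
\frac S4\;\le\;-\ell\;\le\;2\ln2\;\min\{1,S\}.\tag{15}
$$

Both constants are optimal. The lower one is approached when $x_1=x_2\to1$ with $x_3=1$, and the upper one is attained at $(x_1,x_2,x_3)=(0,1,0)$. Since $1\le E_k\le3$, integration gives

$$
\frac{W_++W_-}{12}\;\le\;-\chi_F(\infty)\;\le\;\min\big\{\ln2,\;2\ln2\,(W_++W_-)\big\}.\tag{16}
$$

The DFSS and the total EE thus agree up to fixed factors at all frequencies. This makes the connection observed in Ref. [9] quantitative. In particular, the DFSS is small exactly when both EEs are small.

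We next consider weak coupling. Let $x=\mathbf s\cdot\mathbf n$ be the overlap for the uncoupled chain, $g=1$. As $\delta\to0$, both axes tend to $\pm\mathbf n$ for all but finitely many $k$. The function $\ell$ is continuous and bounded, so

$$
\lim_{\delta\to0}\chi_F(\infty)=\chi_0\equiv\frac1\pi\int_0^\pi dk\,\ln\frac{1+|x|}{2}.\tag{17}
$$

This is the infinite-time dynamical fidelity of Ref. [8]. It is strictly negative whenever $J_0(2/\omega)\ne0$, because $x$ then vanishes at $k=0$. Appendix C gives the leading correction:

$$
\chi_F(\infty)=\chi_0+\frac{\delta\,\ln(1/\delta)}{\pi^2\,|J_0(2/\omega)|}+O(\delta).\tag{18}
$$

Equation (18) holds at every fixed frequency outside an exceptional set, which has only finitely many points above any $\omega_0>0$. The correction is positive. It comes from the modes $\delta\ll k\ll\sqrt\delta$, whose triangles are acute.

The truncation of Ref. [9] loses its second-order accuracy on these modes. For $x_1=-x_2=\varepsilon>0$ and $x_3=1-2\varepsilon^2$, Eq. (14) gives $\ell=-2\ln2+4\varepsilon/\pi+O(\varepsilon^2)$. The truncated series gives $\sqrt2\,\varepsilon$ in place of $4\varepsilon/\pi$.

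The $\delta^2$ law of Ref. [9] belongs to the opposite order of limits. The two mode Hamiltonians differ by $2\delta\sigma^z$, so the angle $\arccos|d_k|$ grows at a rate of at most $2\delta$. Hence

$$
0\ge\chi_F(n)\ge\ln\cos(2\delta nT)\qquad\text{for }2\delta nT<\pi/2 .\tag{19}
$$

This is $O(\delta^2)$ at fixed $n$. Comparison with Eq. (17) shows that the limits $\delta\to0$ and $n\to\infty$ do not commute.

We now turn to the resonances, at which a quasi-degeneracy sits at an edge $k_*$ of the Brillouin zone. They occur at

$$
\omega_r=\frac{4\pm2\delta}{l}\quad(k_*=\pi),\qquad\qquad \omega_r=\frac{2\delta}{l}\quad(k_*=0),\qquad l=1,2,\dots\tag{20}
$$

The first family was located in Ref. [9], and generically only one channel is resonant there. The second family consists of the $k=0$ resonances known for the uncoupled chain [13]. In the CSM they occur in both channels at once.

Put $\Delta=l(\omega_r-\omega)/2$. Appendix C shows that the EE of a resonant channel and the DFSS behave as

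$$
W(\omega)-W(\omega_r)=-\frac{E_{k_*}\,|\Delta|}{4\,|J_l(2/\omega_r)|}+\text{const}\times\Delta+o(|\Delta|),\tag{21}
$$

$$
\chi_F(\infty)\big|_\omega-\chi_F(\infty)\big|_{\omega_r}
=\frac{K\,(|\Delta|+\beta\Delta)}{|J_l(2/\omega_r)|}\,\ln\frac1{|\Delta|}+O(|\Delta|).\tag{22}
$$

Here $E_0=1$, $E_\pi=3$, and

$$
K=\begin{cases}1/(2\pi),&k_*=\pi,\ \text{ or }\ k_*=0\text{ with } l\text{ odd},\\[1mm] 1/\pi^2,&k_*=0\text{ with } l\text{ even}.\end{cases}\tag{23}
$$

The asymmetry parameter $\beta$ lies in $[-1,1]$ and is given in Eq. (C5). For each $l$, these laws hold for all $\delta$ outside a set that can accumulate only at $0$. The EE has a corner with finite slopes, whereas the DFSS rises from its resonant value with infinite slope on at least one side.

Finally, consider the high-frequency plateau, obtained by letting $\omega\to\infty$ after $n\to\infty$. The Floquet axes tend to those of the time-averaged Hamiltonians. The plateau is therefore given by Eqs. (11)–(13) with

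$$
x_1=c(2,g_+),\quad x_2=c(2,g_-),\quad x_3=c(g_+,g_-),\qquad
c(g,g')=\frac{1+gg'-(g+g')\cos k}{E_k(g)E_k(g')}.\tag{24}
$$

The second case of Eq. (12) applies precisely when $\delta^2/2<1-\cos k<\delta/(3-\delta)$. The expansion (18) holds for the plateau too, with $J_0=1$.

## IV. Conclusion

We have obtained the infinite-time DFSS of the periodically driven CSM exactly and proved convergence to it. The formula covers the low, intermediate and high frequency regimes and is not restricted to weak coupling. It shows that the DFSS is comparable to the sum of the two EEs, but is more singular than they are at resonances. It also shows that the infinite-time dependence on the coupling is generically a jump followed by a $\delta\ln(1/\delta)$ term.

Our results concern the infinite chain, and we have not estimated the rate of convergence in $n$. The low-frequency beating reported in Ref. [9] lies within the range of Eqs. (11)–(13), but we have not derived a separate asymptotic form for it.

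## Appendix A: Existence of the infinite-time limit

**Independence of the quasi-energies.** We first show that $m_+\theta_+(k)+m_-\theta_-(k)$ is not constant for any nonzero pair of integers $(m_+,m_-)$. The proof compares the growth of the two bands at complex momentum.

Put $e^{ik}=-\lambda^2$, with $\gamma=\arg\lambda$ fixed in $(0,\pi/2)$. Time-independent similarity transformations bring Eq. (2) to

$$
\begin{pmatrix}0&h-e^{ik}\\h-e^{-ik}&0\end{pmatrix},
\qquad\text{and then to}\qquad
\lambda\begin{pmatrix}0&1\\h&0\end{pmatrix}+O(|\lambda|^{-1}).
$$

The coefficients are entire in $t$. We may therefore compute $\mathcal F$ along the path $t(s)=s-i(\nu/\omega)\sin\omega s$, with $0\le s\le T$ and $\nu>0$. On this path,

$$
\operatorname{Im}h=h_0\sin\omega s\,\sinh(\nu\sin\omega s)\ge0 .
$$

Equality holds only where $h=g\pm h_0$, which is nonzero by hypothesis. Hence $\sqrt h$ is smooth and periodic along the path, with argument in $[0,\pi/2]$.

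In the periodic basis $(1,\pm\sqrt h)$, the Schrödinger equation reads

$$
\frac{dy}{ds}=\big[\,|\lambda|f(s)\,\sigma^z+O(1)\big]y,\qquad f=-ie^{i\gamma}\sqrt h\;t'(s).
$$

For small fixed $\nu$ we have $\operatorname{Re}f>0$ throughout. The ratio $r=y_2/y_1$ obeys $r'=-2|\lambda|fr+O(1)$ for $|r|\le1$. For large $|\lambda|$ the flow thus maps the closed unit disk into itself, and the period map has a fixed point there. The corresponding eigenvalue of $\mathcal F$ has modulus $\exp[\,|\lambda|\int\operatorname{Re}f\,ds+O(1)]$.

By Cauchy's theorem, $\int\sqrt h\,dt$ does not depend on $\nu$. Letting $\nu\to0$ shows that it equals $I_++iI_-$. Therefore

$$
|\operatorname{Im}\theta|=|\lambda|\,\big[I_+(g)\sin\gamma+I_-(g)\cos\gamma\big]+O(1).\tag{A1}
$$

Suppose that $m_+\theta_++m_-\theta_-$ is a real constant. This relation continues analytically along any path that avoids the discrete set $\tau_\pm^2=1$. It gives $|m_+\operatorname{Im}\theta_+|=|m_-\operatorname{Im}\theta_-|$, in which neither side depends on the branch. Using Eq. (A1) at two values of $\gamma$, we find

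$$
|m_+|\,I_+(g_+)=|m_-|\,I_+(g_-),\qquad |m_+|\,I_-(g_+)=|m_-|\,I_-(g_-).
$$

Since $I_+(g_+)>I_+(g_-)\ge0$, the first equation forces $|m_+|<|m_-|$ and makes $I_+(g_-)/I_+(g_+)$ rational. If $h_0+\delta>1$, then $I_-(g_-)>I_-(g_+)\ge0$, and the second equation forces $|m_-|\le|m_+|$. Either alternative in the hypothesis thus gives a contradiction.

The derivative of $m_+\theta_++m_-\theta_-$ is analytic, so it has only finitely many zeros in $[0,\pi]$. The Riemann–Lebesgue lemma then applies to each nonconstant Fourier mode. By uniform approximation, every continuous function $G$ that is $2\pi$-periodic in $u$ and $v$ satisfies

$$
\int_0^\pi G(k,n\theta_+,n\theta_-)\,dk\;\longrightarrow\;\int_0^\pi dk\int\frac{du\,dv}{(2\pi)^2}\,G(k,u,v).\tag{A2}
$$

This proves Eq. (7). It does not yet prove Eq. (11), because $d_k$ can vanish.

**Control of the zeros.** Let $f_n(k)=d_k(n\theta_+,n\theta_-)$. We claim that

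$$
\int_0^\pi\ln^2|f_n(k)|\,dk\le C\qquad\text{for all large }n.\tag{A3}
$$

Here and below, $C$ denotes constants independent of $n$.

We use a standard estimate. If $f\not\equiv0$ is holomorphic and $|f|\le B$ in the disk $|\zeta|<3$, then

$$
\big\|\ln(B/|f|)\big\|_{L^2[-1,1]}\le C\min_{|\zeta|\le1}\ln\big(B/|f(\zeta)|\big).\tag{A4}
$$

To see this, note that $\ln(B/|f|)$ is a sum of Green functions of the disk, one for each zero, and a nonnegative harmonic function. A Green function with pole in $|\zeta|\le2$ has bounded $L^2[-1,1]$ norm and is bounded below on $|\zeta|\le1$ by a positive constant. All the other terms obey Harnack's inequality on $|\zeta|\le1$. Each term therefore satisfies Eq. (A4), and so does their sum.

We combine this estimate with the Wronskian device of value distribution theory [14]. Write $f_n=\sum_{j=1}^pC_j(k)e^{in\Omega_j(k)}$, omitting coefficients that vanish identically. The phases $\Omega_j$ are among $\pm\theta_+\pm\theta_-$, so their derivatives are distinct analytic functions. Then

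$$
\det\Big[n^{-a}\partial_k^{\,a}\big(C_je^{in\Omega_j}\big)\Big]_{0\le a<p,\;1\le j\le p}=e^{in\sum_j\Omega_j}\,V(k,1/n),
$$

where $V$ is a polynomial in $1/n$ with analytic coefficients, and

$$
V(k,0)=\prod_jC_j\prod_{j<j'}i(\Omega_{j'}'-\Omega_j')\not\equiv0 .
$$

Work on a real interval slightly larger than $[0,\pi]$, where all entries of the determinant are bounded. Adding the other columns to the first and using Cauchy's estimates gives

$$
|V(k,1/n)|\le C\max_{a<p}n^{-a}|f_n^{(a)}(k)|\le C\max_{|\zeta|\le1}|f_n(k+\zeta/n)| .
$$

The function $f_n(k+\zeta/n)$ is uniformly bounded for $|\zeta|<3$. Equation (A4) therefore yields

$$
\int_{-1}^1\ln^2|f_n(k+\zeta/n)|\,d\zeta\le C\big[1+\ln^2|V(k,1/n)|\big].
$$

Integrate this over the larger interval in $k$. For large $n$, the left side is at least twice the integral in Eq. (A3). On the right side, $V(\cdot,1/n)$ converges to $V(\cdot,0)\not\equiv0$ uniformly in a complex neighborhood. Applying Eq. (A4) to $V$ on finitely many fixed disks shows that the right side stays bounded. This proves Eq. (A3).

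Now apply Eq. (A2) to $G=\ln\max\{|d_k|^2,\epsilon\}$, with $0<\epsilon<1$. By Eq. (A3), this truncation changes $\chi_F(n)$ by at most $C/|\ln\epsilon|$. Letting $n\to\infty$ and then $\epsilon\to0$ proves Eq. (11), by monotone convergence.

The same argument applies to the two-term amplitude $\frac{1+x}2e^{-in\theta}+\frac{1-x}2e^{in\theta}$ of Ref. [8]. There $g=1$ and $\mathcal F_0=1$. A constant $\theta$ would make every mode quasi-degenerate, which Eq. (4) forbids. The logarithm of the dynamical fidelity per site therefore converges to $\chi_0$ for every $\omega>0$.

## Appendix B: Exact calculation of $\ell$

The phase average does not change when either axis is reversed. It is also unchanged under $\mathbf s\to-\mathbf s$, which reverses both evolved Bloch vectors. We use these freedoms to choose signs.

**The representation (14).** Let $\mathbf m$ be the vector $\mathbf s$ rotated about $\mathbf n_-$ through $2v$. By coplanarity,

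$$
\xi\equiv\mathbf n_+\cdot\mathbf m=x_2x_3+(x_1-x_2x_3)\cos2v=2\mu-x_1 .
$$

As a function of $u$, the amplitude (8) is a sum of two terms with moduli $\frac12\sqrt{(1\pm x_1)(1\pm\xi)}$. By Jensen's formula, the average of $\ln|d_k|^2$ over $u$ is the logarithm of the larger squared modulus, which is $\frac14(1+x_1\xi+|x_1+\xi|)$. This gives Eq. (14).

**The case $x_1x_2x_3\ge0$.** Choose $x_i=c_i$. Then $\mu\ge0$, and $\ell=\ln\frac{1+c_1}4+\langle\ln(1+\xi)\rangle$. Equation (6) gives $(c_1-c_2c_3)^2=(1-c_2^2)(1-c_3^2)$. Hence

$$
\langle\ln(1+\xi)\rangle=\ln\frac{1+c_2c_3+\sqrt{(1+c_2c_3)^2-(1-c_2^2)(1-c_3^2)}}{2}=\ln\frac{(1+c_2)(1+c_3)}2 .
$$

This is the first case of Eq. (12).

**The case $x_1x_2x_3<0$.** Choose $x_i=-c_i$, and write $c_i=\cos A_i$ with $A_i$ acute. The mutual angles $\pi-A_i$ of the three coplanar vectors add up to $2\pi$, so $A_1+A_2+A_3=\pi$. We have

$$
|C_{ab}|^2=\tfrac18(1+ax_1)(1+bx_2)(1+abx_3).
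$$

The four moduli are therefore

$$
w_0=\sin\tfrac{A_1}2\sin\tfrac{A_2}2\sin\tfrac{A_3}2,\qquad w_1=\sin\tfrac{A_1}2\cos\tfrac{A_2}2\cos\tfrac{A_3}2,
$$

together with the cyclic permutations $w_2,w_3$ of $w_1$. The addition formula for the sine gives

$$
w_1+w_2+w_3-w_0=1,\qquad w_0+w_2+w_3-w_1=c_1\quad\text{(and cyclically)}.\tag{B1}
$$

Each weight is thus smaller than the sum of the other three.

The overlaps between the two Floquet bases form a $2\times2$ unitary matrix. It follows that $C_{++}C_{--}/(C_{+-}C_{-+})$ is real and negative. After shifting the phases,

$$
|d_k|=\big|w_0+w_1e^{it}+e^{it'}(w_2-w_3e^{it})\big| ,
$$

with $t$ and $t'$ independent and uniform. This is the characteristic polynomial of the square-lattice dimer model. For completeness we include the known evaluation of its logarithmic average [10,11].

Jensen's formula gives

$$
\ell=\frac2\pi\int_0^\pi\ln\max\big\{|w_0+w_1e^{it}|,\;|w_2-w_3e^{it}|\big\}\,dt .
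$$

The first modulus decreases with $t$ and the second increases. By Eq. (B1), they cross at a point $t_0\in(0,\pi)$ with

$$
\tan^2\frac{t_0}2=\frac{(w_0+w_1)^2-(w_2-w_3)^2}{(w_2+w_3)^2-(w_0-w_1)^2}=\frac{c_2c_3}{c_1},
$$

so that $t_0=2\eta_1$.

Consider the triangle with sides $w_0,w_1$ and included angle $\pi-t_0$. Let $\phi_0,\phi_1$ be the angles opposite these sides. Then $\phi_0+\phi_1=t_0$ and

$$
\int_0^{t_0}\ln|w_0+w_1e^{it}|\,dt=\sum_{j=0,1}\big[\phi_j\ln w_j+\Lambda(\phi_j)\big]-\Lambda(t_0).
$$

Indeed, both sides vanish at $t_0=0$, and their derivatives agree by the law of sines. The integral from $t_0$ to $\pi$ has the same form, with $w_2,w_3$ and $\pi-t_0$. Since $\Lambda(\pi-t_0)=-\Lambda(t_0)$,

$$
\ell=\frac2\pi\sum_{j=0}^3\big[\phi_j\ln w_j+\Lambda(\phi_j)\big].\tag{B2}
$$

The two triangles join into a cyclic quadrilateral in which the side $w_j$ subtends the arc $2\phi_j$. Reordering the sides preserves these arcs, so $\phi_0+\phi_i=2\eta_i$ for each $i$. Together with $\sum_j\phi_j=\pi$, this gives Eq. (13). It also gives

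$$
\sum_j\phi_j\ln w_j=\sum_i\Big[\pi\ln\cos\frac{A_i}2+2\eta_i\ln\tan\frac{A_i}2\Big].
$$

Substitution in Eq. (B2) proves the second case of Eq. (12).

**Regularity.** Equation (12) is symmetric in the three $x_i$. The numerator in Eq. (14) is at least $1-x_1^2$, so $\ell$ is locally Lipschitz wherever $c_1<1$. By symmetry, this holds wherever some $c_i<1$. Near $c_1=c_2=c_3=1$, the first case of Eq. (12) applies and is smooth. Hence $\ell$ is a Lipschitz function of the three directions.

**Proof of Eq. (15).** By Eq. (6), the phase average of $|d_k|^2$ is

$$
\tfrac12(1+x_1x_2x_3)=\tfrac14(1+x_1^2+x_2^2+x_3^2)\le1-\tfrac14S .
$$

Concavity of the logarithm gives $-\ell\ge S/4$.

For the upper bound, first let $x_1x_2x_3\ge0$. From $\ln(1+c)\ge c\ln2$ we obtain $-\ell\le\ln2\sum_i(1-c_i)$. Equation (6) implies $\sum_ic_i\ge1$, so $-\ell\le2\ln2$. Now write $x_1=\cos\alpha$, $x_2=\cos\alpha'$ and $x_3=\cos(\alpha-\alpha')$. Then $S=1-x_3\cos(\alpha+\alpha')\ge1-c_3$, and also $S\ge2-c_1-c_2$. Hence $-\ell\le2S\ln2$.

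Next let $x_1x_2x_3<0$. Then $S>1$ by Eq. (6), so it is enough to show that $\ell\ge-2\ln2$. By symmetry we may take $x_1=a\equiv\min_ic_i\le\frac12$ and $x_2x_3=-b$, with $0<b\le1$. Equation (14) becomes

$$
\ell+2\ln2=\ln(1-a^2)+\langle\ln(1+Y)\rangle,\qquad Y=\frac{2(a\mu+|\mu|)}{1-a^2}\in[0,2].
$$

On this range $\ln(1+Y)\ge Y/2$. Moreover $\mu=\frac{a-b}2+\frac{a+b}2\cos2v$, so $\langle|\mu|\rangle\ge(a+b)/\pi$. Since $a/2<1/\pi$,

$$
\langle\ln(1+Y)\rangle\ge\frac{a(a-b)/2+(a+b)/\pi}{1-a^2}\ge\frac{a^2}{1-a^2}\ge-\ln(1-a^2).
$$

This completes the proof.

## Appendix C: Expansion at the zone edges

**Proof of Eq. (4).** We follow Ref. [12]. With $w=e^{i\omega t}$ and $b=g-\cos k$, the Schrödinger equation is

$$
-\omega\frac{dy}{dw}=\Big[\frac{h_0}2\sigma^z+\frac{b\sigma^z+\sin k\,\sigma^x}{w}+\frac{h_0}{2w^2}\sigma^z\Big]y ,
$$

and $\mathcal F_k$ is its monodromy. The point $w=\infty$ is an irregular singularity of rank one whose leading matrix has distinct eigenvalues. The monodromy is therefore conjugate to $e^{-2\pi ib\sigma^z/\omega}S_1S_2$, where the Stokes matrices $S_1,S_2$ are unipotent and triangular of opposite types [15]. One diagonal entry of $S_1S_2$ equals $1$. Thus $\mathcal F_k=\pm1$ requires $e^{2\pi ib/\omega}=\pm1$, which is Eq. (4).

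**The Floquet axis near a resonance.** Set $h_0=1$ and $q=|k-k_*|$. Conjugation by $\sigma^z$ shows that $X$ is odd and $Z$ is even in $q$.

Consider a channel near a resonance of order $l\in\mathbb Z$, with detuning $\Delta=g-\cos k_*-l\omega/2$. At $q=0$ we have exactly $Z=(-1)^l\sin(\Delta T)$. At $q=\Delta=0$, first-order perturbation theory gives

$$
\partial_qX=(-1)^l\int_0^Te^{i[l\omega t+(2/\omega)\sin\omega t]}\,dt=(-1)^l\,TJ,\qquad J\equiv J_{-l}(2/\omega).\tag{C1}
$$

If $J\ne0$, the function $qZ/X$ is analytic and even in $q$, and it equals $\Delta/J+O(\Delta^2)$ at $q=0$. Write $\mathbf n=(\cos\psi,0,\sin\psi)$ with $\psi=\arctan(Z/X)$. Fix a small $q_0$ and a large $M$. For $M|\Delta|\le q\le q_0$,

$$
\psi(q,\Delta)=\psi(q,0)+\frac{\Delta}{Jq}+O\Big(|\Delta|+\frac{\Delta^2}{q^2}\Big),\tag{C2}
$$

where $\psi(q,0)$ is analytic and odd.

Orient $\mathbf s$ as $(\sin\vartheta,0,\cos\vartheta)$, where $\vartheta=q/E_{k_*}+O(q^3)$. Then $\mathbf s\cdot\mathbf n=\sin(\psi+\vartheta)$. The axis of a nonresonant channel is analytic in $(q,\Delta)$, and we orient it along $+z$ at $q=0$. If only one channel is resonant, we label it $+$, using the symmetry of $\ell$. The vector $P=(x_1,\,x_2x_3)$ then satisfies

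$$
P=P_0(q)+\mathbf a\,\frac\Delta q+O\Big(|\Delta|+\frac{\Delta^2}{q^2}\Big),\qquad P_0=\boldsymbol\kappa\,q+O(q^3).\tag{C3}
$$

At $k_*=\pi$, we have $\mathbf a=(1,1)/J_{-l}$. At $k_*=0$, the channels have orders $\pm l$ and detunings $\pm\Delta$, so $\mathbf a=((-1)^l,-1)/J_l$. Weak coupling is the case $k_*=0$, $l=0$, $\Delta=\delta$.

We assume three conditions at $\Delta=0$, and show at the end that they fail only exceptionally:

1. $J\ne0$;
2. $\boldsymbol\kappa\ne0$;
3. there is no quasi-degeneracy other than the one under consideration.

**Singularity of the DFSS.** Expanding Eq. (14) for small $P$ gives

$$
\ell=-2\ln2+L(P)+Q(P),\qquad L(P)=2\big\langle|P_1\cos^2v+P_2\sin^2v|\big\rangle ,\tag{C4}
$$

where $|Q(P)-Q(P')|\le C(|P|+|P'|)\,|P-P'|$. The function $L$ is a norm, with $L(1,1)=2$ and $L(1,-1)=4/\pi$. Away from the origin, its gradient satisfies

$$
|\nabla L(P)-\nabla L(P')|\le C\big(|P-P'|/|P|\big)^{1/2},
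$$

because the right side bounds the measure of the set of $v$ on which the expressions inside the two absolute values differ in sign.

We integrate $\ell-\ell|_{\Delta=0}$ over the zone. The region $q<M|\Delta|$ contributes $O(|\Delta|)$, since $\ell$ is bounded. So does the region $q>q_0$, by condition 3 and the Lipschitz property. In between, the error term in Eq. (C3) and the change in $Q$ are both $O(|\Delta|+\Delta^2/q^2)$, which integrates to $O(|\Delta|)$.

It remains to integrate $L(P_0+\mathbf a\Delta/q)-L(P_0)$. For $M|\Delta|\le q\le\sqrt{|\Delta|}$, this equals $L(\mathbf a)|\Delta|/q+O(q)$. For $\sqrt{|\Delta|}\le q\le q_0$, it equals

$$
\nabla L(\boldsymbol\kappa)\cdot\mathbf a\,\frac\Delta q+O\big(|\Delta|+|\Delta|^{3/2}q^{-2}\big).
$$

Both errors integrate to $O(|\Delta|)$. In each of the two ranges, $\int dq/q=\frac12\ln(1/|\Delta|)+O(1)$. Therefore

$$
\chi_F(\infty)-\chi_F(\infty)\big|_{\Delta=0}=\frac{L(\mathbf a)}{4\pi}\,(|\Delta|+\beta\Delta)\ln\frac1{|\Delta|}+O(|\Delta|),\qquad
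\beta=\frac{\nabla L(\boldsymbol\kappa)\cdot\mathbf a}{L(\mathbf a)} .\tag{C5}
$$

The triangle inequality gives $|\beta|\le1$. Inserting the vectors $\mathbf a$ proves Eqs. (22) and (23).

At weak coupling, the subtracted term in Eq. (C5) stands for $\chi_0$. There $\boldsymbol\kappa\propto(1,1)$ and $\mathbf a\propto(1,-1)$, so $\beta=0$ and Eq. (18) follows. The functions $X/T$ and $Z/T$ are analytic at $T=0$, so the same proof covers the high-frequency plateau.

**Singularity of the EE.** Let $x$ be the overlap $\mathbf s\cdot\mathbf n$ of a resonant channel, and let $x_0=O(q)$ be its value at $\Delta=0$. Equation (C2) gives $|x-x_0|\le C\min\{1,|\Delta|/q\}$. Write

$$
x^2-x_0^2=(x-x_0)^2+2x_0(x-x_0).
$$

With $q=|\Delta|r$, the first term tends to $(1+J^2r^2)^{-1}$. By dominated convergence, it contributes $-E_{k_*}|\Delta|/(4|J|)+o(|\Delta|)$ to Eq. (7). The second term, divided by $\Delta$, is bounded and has a two-sided limit as $\Delta\to0$ for each $q>0$. It therefore contributes $\text{const}\times\Delta+o(|\Delta|)$, as do the modes $q>q_0$. This proves Eq. (21).

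**The exceptional parameters.** The reference points $\Delta=0$ lie on families $g=g_0+j_0\omega/2$, with integer $j_0$ and $g_0\in\{1,-1,3\}$. At $k_*=0$ the two mean fields are $1\pm l\omega/2$. At $k_*=\pi$ they are $-1+l\omega/2$ and $3-l\omega/2$. We show that, on each family, conditions 1–3 fail at only finitely many $\omega\ge\omega_0$, for any $\omega_0>0$.

For condition 1 this is immediate.

For condition 2, the resonant channel has $gT=T\cos k_*+\pi l$, so its Floquet operator is entire in $T$. First-order perturbation theory in $T$ gives $Z=(-1)^lT(\cos k_*-\cos k)+O(T^2)$. Hence

$$
J\kappa_1=\frac{J_{-l}(T/\pi)}{E_{k_*}}+\frac{\cos k_*}2+O(T)
$$

is entire in $T$. At $T=0$ it equals $3/2$ in the weak-coupling case and $\pm1/2$ for $l\ge1$. It therefore has finitely many zeros in any bounded range of $T$.

For condition 3, an additional quasi-degeneracy at a zone edge requires $4$ or $8$ to be a multiple of $\omega$. By Eq. (4), an interior one must lie on a curve $\omega=2(g_0-\cos k)/j$ with integer $j\ne0$. Only finitely many such curves reach $\omega\ge\omega_0$.

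Along each curve $X$ is analytic in $k$, and the curve meets a zone edge at a positive rational $\omega$. By Eq. (C1), $X/q$ tends there to $\pm TJ_{j+j_0}(2/\omega)$. This is nonzero by Siegel's theorem [16], which implies that a Bessel function of integer order has no nonzero algebraic zeros. Thus $X$ does not vanish identically on the curve, and it has only finitely many zeros with $\omega\ge\omega_0$.
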